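\documentclass[11pt]{amsart}

\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathtools,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\mre}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hp}{\mathscr{H}^p}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}

\title[Littlewood's bound for $H^p$ of Dirichlet series]{Littlewood's bound for composition operators on $H^p$ of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the composition operators on the Hardy space $\Hp$ of Dirichlet series whose symbols send $+\infty$ to $1/2+\alpha$. We show that their largest norm is $(2/\alpha)^{1/p}$ for every $2\leq p<\infty$, provided that $\alpha$ is below an absolute threshold. This was previously known for even integers $p$. As a consequence, the local embedding inequality holds with a constant independent of $p\geq2$. The proof uses the defect formula for Rudin's diagonal restriction operator to show that a certain Gaussian flow is monotone.
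\end{abstract}

\maketitle

\section{Introduction}
Write $\C_\theta$ for the half-plane $\mre s>\theta$ and $p_1,p_2,\ldots$ for the primes. Every Dirichlet polynomial has the form $f(s)=\mathscr{B}f(p_1^{-s},\ldots,p_N^{-s})$ for a polynomial $\mathscr{B}f$. The Hardy space $\Hp$ is the completion of the Dirichlet polynomials in the norm
\[\|f\|_{\Hp}^p \coloneqq \int_{\T^N}|\mathscr{B}f|^p\,dm_N=\lim_{T\to\infty}\frac1{2T}\int_{-T}^T|f(it)|^p\,dt,\]
where $m_N$ is the Haar measure of $\T^N$ and $m\coloneqq m_1$. Its elements are analytic in $\C_{1/2}$ (see \cite{Bayart,HLS}). The Gordon--Hedenmalm symbols of characteristic zero \cite{GH} are the Dirichlet series $\varphi$ that converge uniformly in $\C_\varepsilon$ for every $\varepsilon>0$ and map $\C_0$ into $\C_{1/2}$. We denote this class by $\mathscr{G}_0$, and we set $\mathscr{C}_\varphi f\coloneqq f\circ\varphi$ and
\[P_\alpha(t)\coloneqq\frac{\alpha}{\pi(\alpha^2+t^2)}.\]
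The purpose of this paper is to prove the following theorem.

\begin{theorem}\label{thm:main}
There is an absolute constant $\alpha_*>0$ such that if $2\leq p<\infty$ and $0<\alpha\leq\alpha_*$, then
\begin{equation}\label{eq:norm}
\max\big\{\|\mathscr{C}_\varphi\|_{\Hp\to\Hp} : \varphi\in\mathscr{G}_0,\ \varphi(+\infty)=1/2+\alpha\big\}=\Big(\frac2\alpha\Big)^{1/p}.
\end{equation}
Equivalently, every Dirichlet polynomial $f$ satisfies
\begin{equation}\label{eq:embed}
\int_\R|f(1/2+it)|^p\,P_\alpha(t)\,dt\leq\frac2\alpha\,\|f\|_{\Hp}^p,
\end{equation}
and the constant $2/\alpha$ is best possible.
\end{theorem}

Formula \eqref{eq:norm} is the counterpart of Littlewood's sharp bound
\[\|\mathscr{C}_\phi\|_{H^p(\D)\to H^p(\D)}^p\leq\frac{1+|\phi(0)|}{1-|\phi(0)|}\]
for analytic self-maps $\phi$ of the unit disc. In the disc, factorization reduces every exponent to $p=2$, but no such reduction is available in $\Hp$. For $p=2$, Brevig \cite{Brevig1,Brevig2} proved \eqref{eq:norm} and \eqref{eq:embed} for $0<\alpha\leq1.48\ldots$ and showed that they fail for $\alpha\geq1.7$, so some threshold is unavoidable. Even integers $p$ follow on taking powers of $f$. For $0<p<2$, work of Harper \cite{Harper} implies that \eqref{eq:embed} fails with any constant.

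For the remaining exponents, the mere existence of a finite constant in \eqref{eq:embed} is equivalent to the local embedding problem \cite[Problem~2.1]{SS} (see \cite{BB}). That problem was solved recently by Chen, Fang, Guo, Hou, Shao, and Zhou \cite{CFGHSZ}, by means of duality, frequency decompositions, and comparison with a branching random walk. Their constant depends on $p$ and is not identified. To our knowledge, the best constant in \eqref{eq:embed} has not been found before for any $\alpha$ and any $p>2$ that is not an even integer. Our proof is independent of \cite{CFGHSZ}.

We have not computed $\alpha_*$, and we do not obtain the whole range of $\alpha$ that is known for $p=2$. For $\alpha>\alpha_*$, we determine the $p$th power of the norm only up to an absolute factor (Corollary~\ref{cor:comp}).

The proof is built on an idea of Brevig, G\'omez-Serrano, Ortega-Cerd\`a, and Seip \cite{BGOS}. Let $\mu$ be normalized area measure on $\D$, and set
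\[\LL U\coloneqq\partial_{z_1}\partial_{z_2}\big((z_1-z_2)U\big)\qquad\text{and}\qquad G(z_1,z_2)\coloneqq\log\Big|\frac{z_1-z_2}{1-z_1\overline{z_2}}\Big|\leq0.\]
They show in \cite[Lemma~1.2]{BGOS} that if $U$ is $C^4$ near the closed bidisc, then
\begin{equation}\label{eq:defect}
\int_{\T^2}U\,dm_2-\int_\D U(w,w)\,d\mu(w)=-2\int_{\D^2}G\,\LL\overline{\LL}U\,d\mu\,d\mu.
\end{equation}
For $U=|f|^2$ with $f$ analytic, this gives Rudin's diagonal restriction inequality. Their key observation is that the right-hand side keeps its sign when $|f|^2$ is replaced by $|f|^p$ for $p>2$, because $\LL$ has order two.

We apply \eqref{eq:defect} to a different kind of function $U$, namely the complex Hessian of a Gaussian average of $|F|^p$ along a curve. The left-hand side then becomes the derivative of a flow, and we obtain the next result. Throughout, $Z$ denotes a standard complex Gaussian vector, with density $\pi^{-n}e^{-|x|^2}$ on $\C^n$.

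\begin{theorem}\label{thm:fock}
If $2\leq p<\infty$ and $F$ is a polynomial on $\C^n$, then
\[\int_\T\Big|F\Big(w,\frac{w^2}{\sqrt2},\ldots,\frac{w^n}{\sqrt n}\Big)\Big|^p\,dm(w)\leq\E|F(Z)|^p.\]
\end{theorem}

For exponentials of linear functions, which are limits of polynomials, this is the first Lebedev--Milin inequality \cite[Chapter~5]{Duren}. The choice $F(x)=x_1$ shows that the inequality fails for $0<p<2$.

Theorem~\ref{thm:fock} is a model for \eqref{eq:embed}, because the Gram kernels of the curves $(w^k/\sqrt k)_{k\geq1}$ and $(p_j^{-1/2-s})_{j\geq1}$ have the same logarithmic singularity. To pass from the model to the primes, we replace blocks of primes by Gaussian variables. Gaussian approximations of Euler products are familiar from \cite{CFGHSZ,Harper,SW}. Here the replacement must cost nothing on the almost extremal functions $\zeta(1/2+\varepsilon+s)^{2/p}$, and we achieve this with the polydisc theorem of \cite{BGOS}.

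\subsection*{Organization} Section~\ref{sec:fock} contains the proof of Theorem~\ref{thm:fock}, and Section~\ref{sec:block} the passage from the polydisc to Gaussian variables. These are combined in Section~\ref{sec:main} to prove Theorem~\ref{thm:main}. Two consequences are recorded in Section~\ref{sec:app}.

\section{Proof of \texorpdfstring{Theorem~\ref{thm:fock}}{Theorem 1.2}}\label{sec:fock}
We need the positivity statement \cite[Lemma~2.3]{BGOS} for general operators of order two. The proof below is in the spirit of the theorem of FitzGerald and Horn \cite{FH} on fractional Hadamard powers.

\begin{lemma}\label{lem:pos}
Let $M=\sum_{j,k}a_{jk}\partial_{x_j}\partial_{x_k}+\sum_jb_j\partial_{x_j}$ have constant coefficients. If $F$ is entire on $\C^n$, $q\geq1$, and $\varepsilon>0$, then
\[M\overline M\big(|F|^2+\varepsilon\big)^q\geq0.\]
\end{lemma}

\begin{proof}
Fix a point $x$ and set $c\coloneqq F(x)$. The functions
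\[A\coloneqq\frac{\overline cF+\varepsilon}{\sqrt{|c|^2+\varepsilon}}\qquad\text{and}\qquad B\coloneqq\frac{\sqrt\varepsilon\,(F-c)}{\overline cF+\varepsilon}\]
are analytic near $x$ and satisfy $A(x)>0$, $B(x)=0$, and $|F|^2+\varepsilon=|A|^2(1+|B|^2)$. By the binomial series,
\[M\overline M\big(|F|^2+\varepsilon\big)^q=\sum_{k=0}^\infty\binom qk\big|M(A^qB^k)\big|^2\]
near $x$. The terms with $k\geq3$ vanish at $x$, and $\binom qk\geq0$ for $k\leq2$.
\end{proof}

We now interpolate between the two sides of Theorem~\ref{thm:fock} by an Ornstein--Uhlenbeck flow, as is customary in the study of hypercontractivity (see e.g.~\cite{Janson}).

\begin{proof}[Proof of Theorem~\ref{thm:fock}]
Let $\gamma(w)\coloneqq(w^k/\sqrt k)_{k=1}^n$ and $u\coloneqq(|F|^2+\varepsilon)^{p/2}$ for some $\varepsilon>0$. For $0\leq r\leq1$, define
\[v_r(x)\coloneqq\E\,u\Big(x+\big(\sqrt{1-r^{2k}}\,Z_k\big)_{k=1}^n\Big)\qquad\text{and}\qquad I(r)\coloneqq\int_\T v_r(\gamma(rw))\,dm(w).\]
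All derivatives of $u$ have polynomial growth, so we may differentiate under the expectation. The function $I$ is continuous, with $I(0)=\E u(Z)$ and $I(1)=\int_\T u\circ\gamma\,dm$. It suffices to show that $I'(r)\leq0$ for $0<r<1$, since we can then let $\varepsilon\to0^+$.

Fix $r$. Let $c_k(w)\coloneqq\sqrt k\,r^kw^{k-1}$ be the components of $\frac{d}{dw}\gamma(rw)$, and set
\[U(z_1,z_2)\coloneqq\sum_{j,k=1}^nc_j(z_1)\overline{c_k(z_1)}\,\big(\partial_{x_j}\overline{\partial_{x_k}}v_r\big)(\gamma(rz_2)).\]
There are two contributions to $rI'(r)$. The first comes from moving the curve. If $V(w)\coloneqq v_r(\gamma(rw))$, then $\partial\overline\partial V(w)=U(w,w)$, so by Green's formula this contribution is
\[\frac{d}{d\rho}\Big|_{\rho=1}\int_\T V(\rho w)\,dm(w)=2\int_\D U(w,w)\,d\mu(w).\]
The second comes from changing the variances. The heat equation gives
\[r\,\frac{\partial v_r}{\partial r}=-2\sum_{k=1}^nkr^{2k}\,\partial_{x_k}\overline{\partial_{x_k}}v_r,\]
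so by orthogonality in $z_1$ this contribution is $-2\int_{\T^2}U\,dm_2$. Hence \eqref{eq:defect} yields
\begin{equation}\label{eq:flow}
rI'(r)=4\int_{\D^2}G\,\LL\overline\LL U\,d\mu\,d\mu.
\end{equation}

Since $\LL=(z_1-z_2)\partial_{z_1}\partial_{z_2}-\partial_{z_1}+\partial_{z_2}$ differentiates only once in $z_2$, the chain rule shows that
\[\LL\Big(\sum_jc_j(z_1)\,(\partial_{x_j}h)(\gamma(rz_2))\Big)=(M_zh)(\gamma(rz_2))\]
for every smooth function $h$ on $\C^n$, where
\[M_z\coloneqq\sum_{j,k}\big((z_1-z_2)c_j'(z_1)+c_j(z_1)\big)c_k(z_2)\,\partial_{x_j}\partial_{x_k}-\sum_jc_j'(z_1)\,\partial_{x_j}.\]
The coefficients of $M_z$ are analytic in $z$, so those of $\overline{M_z}$ commute with $\LL$. Using the identity above and its conjugate, we find that
\[\LL\overline\LL U(z)=\big(M_z\overline{M_z}v_r\big)(\gamma(rz_2)).\]
This is nonnegative by Lemma~\ref{lem:pos}, because $v_r$ is an average of translates of $u$. Since $G\leq0$, it follows from \eqref{eq:flow} that $I'(r)\leq0$.
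\end{proof}

We will use Theorem~\ref{thm:fock} in a form that refers only to the Gram kernel of the curve. Write $K_1\preceq K_2$ if the kernel $K_2-K_1$ is positive semidefinite. For $a>0$ and $s,w$ in $\C_0$, set
\[\Lambda_a(s,w)\coloneqq-\log(s+\overline w)+\log(s+a)+\log(a+\overline w)-\log(2a).\]

\begin{lemma}\label{lem:dom}
Let $2\leq p<\infty$ and $0<\delta<a$, and let $\Omega$ be an open subset of $\C_0$. Suppose that $\xi\colon\Omega\to\C^n$ and $\eta\colon\Omega\to\ell^2$ are continuous and that
\[\langle\xi(s),\xi(w)\rangle\preceq\Lambda_a(s,w)+\langle\eta(s),\eta(w)\rangle\]
on $\Omega$. Then every polynomial $F$ on $\C^n$ satisfies
\[\int_{\{t\,:\,\delta+it\in\Omega\}}|F(\xi(\delta+it))|^p\,e^{-\|\eta(\delta+it)\|^2}P_{a-\delta}(t)\,dt\leq\E|F(Z)|^p.\]
\end{lemma}

\begin{proof}
Let $b(s)\coloneqq(s-a)/(s+a)$ and $\beta(s)\coloneqq(b(s)^k/\sqrt k)_{k\geq1}$, so that $\langle\beta(s),\beta(w)\rangle=\Lambda_a(s,w)$. The hypothesis means that $(\beta(s),\eta(s))\mapsto\xi(s)$ extends to a linear contraction from $\ell^2\oplus\ell^2$ to $\C^n$. Thus
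\[\xi(s)=A_1\beta(s)+A_2\eta(s),\qquad\text{where}\qquad A_1A_1^*+A_2A_2^*\leq I.\]
Let $X_1$ and $X_2$ be independent vectors, with $X_j$ distributed as $(A_jA_j^*)^{1/2}Z$. By subharmonicity, adding an independent complex Gaussian vector to the argument of $F$ does not decrease $\E|F|^p$. Therefore
\begin{equation}\label{eq:dom1}
\E|F(X_1+X_2)|^p\leq\E|F(Z)|^p.
\end{equation}

Every polynomial $H$ satisfies $|H(x)|^p\leq e^{|x|^2}\E|H(Z)|^p$, by the sub-mean value property of $y\mapsto|H(x+y)|^pe^{-2\mre\langle y,x\rangle}$. Since $A_2\eta=(A_2A_2^*)^{1/2}x$ for some $x$ with $|x|\leq\|\eta\|$, we get
\begin{equation}\label{eq:dom2}
|F(\xi(s))|^p\,e^{-\|\eta(s)\|^2}\leq\E|F(A_1\beta(s)+X_2)|^p.
\end{equation}

Fix $y$ in $\C^n$, and let $\beta_l$ be $\beta$ with all but the first $l$ coordinates replaced by $0$. The function $F(A_1\beta_l(s)+y)$ is bounded and analytic in $\C_0$, and $t\mapsto b(it)$ carries $P_a(t)\,dt$ to $m$. Subharmonicity and Theorem~\ref{thm:fock} give
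\begin{align*}
\int_\R|F(A_1\beta_l(\delta+it)+y)|^pP_{a-\delta}(t)\,dt&\leq\int_\R|F(A_1\beta_l(it)+y)|^pP_a(t)\,dt\\
&\leq\E|F(X_1+y)|^p.
\end{align*}
We let $l\to\infty$ using Fatou's lemma, take $y=X_2$, and conclude by \eqref{eq:dom2} and \eqref{eq:dom1}.
\end{proof}

\section{From the polydisc to Gaussian variables}\label{sec:block}
Let $\mathbf u\coloneqq(1,\ldots,1)/\sqrt d$, where $d\geq2$. Let $\nu$ be the probability measure on the disc $|w|<\sqrt d$ with density
\[\frac{d-1}{\pi d}\Big(1-\frac{|w|^2}d\Big)^{d-2}.\]
After rescaling, \cite[Theorems~3.1 and~3.2]{BGOS} state that
\begin{equation}\label{eq:diag}
\int|g(w\mathbf u)|^p\,d\nu(w)\leq\|g\|_{H^p(\D^d)}^p
\end{equation}
for $2\leq p<\infty$. When $d$ is large, $\nu$ is close to the Gaussian measure. The next lemma exploits this in such a way that the loss vanishes to second order at the origin.

\begin{lemma}\label{lem:block}
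There are absolute constants $c_0,C_0>0$ with the following property. If $2\leq p\leq4$, $0<\varepsilon\leq c_0$, and $d\geq\varepsilon^{-7}$, then there is a linear map $T$ from $H^p(\D^d)$ to the polynomials in one variable such that $Tg$ depends on only finitely many Taylor coefficients of $g$ and the following hold.
\begin{enumerate}
\item[(a)] $\E|Tg(Z)|^p\leq\|g\|_{H^p(\D^d)}^p$.
\item[(b)] If $z=w\mathbf u+z'$ with $z'\perp\mathbf u$ and $|z|^2\leq c_0\varepsilon$, then
\[|g(z)|^p\leq e^{C_0\kappa}\Big((1-\varepsilon)|Tg(w)|^p+\varepsilon\|g\|_{H^p(\D^d)}^p\Big),\]
where $\kappa\coloneqq\varepsilon|z|^2+(|z'|^2+|z|^4)/\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
All constants in this proof are absolute, and $c_0$ is chosen last. The function $\Psi(x)\coloneqq|1+x|^p-1-p\mre x$ is convex on $\C$. By Taylor's formula,
\begin{equation}\label{eq:psi1}
\Psi(x)\asymp|x|^2+|x|^p\qquad\text{and}\qquad|\nabla\Psi(x)|\leq C(|x|+|x|^{p-1}).
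\end{equation}
Young's inequality then gives
\begin{equation}\label{eq:psi2}
\Psi(x+y)\leq(1+C\varepsilon)\Psi(x)+C\varepsilon^{-3}\Psi(y).
\end{equation}

Set $h\coloneqq g-g(0)$ and $H(w)\coloneqq h(w\mathbf u)=\sum_{k\geq1}b_kw^k$. With $K\coloneqq\lfloor\varepsilon^{-2}\rfloor$, we define
\[Y(w)\coloneqq\sum_{k=1}^Kb_k(1-\varepsilon)^kw^k,\qquad Q\coloneqq\frac{Y}{1+C_1\varepsilon},\qquad Tg\coloneqq g(0)+Q,\]
where $C_1$ is fixed in \eqref{eq:Y} below. By homogeneity and continuity, it suffices to prove (a) and (b) when $g(0)=1$. In that case
\[\EE\coloneqq\|g\|_{H^p(\D^d)}^p-1=\int_{\T^d}\Psi(h)\,dm_d,\]
so $\|h\|_2^2+\|h\|_2^p\leq C\EE$ by \eqref{eq:psi1}, where $\|h\|_2$ is the norm in $H^2(\D^d)$. Moreover, \eqref{eq:diag} says that $\int\Psi(H)\,d\nu\leq\EE$.

We first prove (a). Write $Y(w)=H((1-\varepsilon)w)+R(w)$. Since $\nu$ is radial, each term $b_kw^k$ has norm at most $\|H\|_{L^q(\nu)}$ in $L^q(\nu)$. Hence
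\[\|R\|_{L^q(\nu)}\leq\varepsilon^{-1}e^{-1/\varepsilon}\|H\|_{L^q(\nu)}\leq\varepsilon^2\|H\|_{L^q(\nu)}\]
for $q=2$ and $q=p$, which implies that $\int\Psi(R)\,d\nu\leq C\varepsilon^4\EE$. As $\Psi(H)$ is subharmonic, dilation does not increase its integral, so \eqref{eq:psi2} yields
\[\int\Psi(Y)\,d\nu\leq(1+C\varepsilon)\EE.\]

On the disc $|w|^2\leq\varepsilon^{-3}$ we have $|w|^4/d\leq\varepsilon$. The inequality $\log(1-x)\geq-x-x^2$, valid for $0\leq x\leq1/2$, shows that the Gaussian density there is at most $1+C\varepsilon$ times the density of $\nu$.

To treat the complement of this disc, let $J(\rho)$ be the mean of $\Psi(Y)$ on the circle $|w|=\rho$. Since $J$ is increasing and the annulus $1\leq|w|\leq2$ has $\nu$-measure bounded below, we have $J(1)\leq C\EE$. Since $Y$ has degree at most $K$, its $L^q$ means grow at most like $\rho^K$. By \eqref{eq:psi1}, we therefore have $J(\rho)\leq C\rho^{4K}J(1)$ for $\rho\geq1$. The complement thus contributes at most
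\[C\EE\int_{\varepsilon^{-3}}^\infty x^{2K}e^{-x}\,dx\leq C\EE\int_{\varepsilon^{-3}}^\infty e^{-x/2}\,dx\leq C\varepsilon\EE\]
to $\E\Psi(Y(Z))$. Altogether, there is an absolute constant $C_1$ such that
\begin{equation}\label{eq:Y}
\E\Psi(Y(Z))\leq(1+C_1\varepsilon)\EE.
\end{equation}
By convexity, $\E\Psi(Q(Z))\leq\EE$, which is (a).

We turn to (b). Let $\ell$ be the linear part of $h$, so that $\ell(z)=b_1w+\ell(z')$. The Cauchy--Schwarz inequality gives $|b_1|\leq\|h\|_2$ and
\[|\ell(z')|\leq|z'|\,\|h\|_2,\qquad|h(z)-\ell(z)|\leq2|z|^2\|h\|_2,\qquad|h(z)|\leq2|z|\,\|h\|_2.\]
Since $\E|Q(Z)|^2\leq C\EE$, it also gives
\[|Q(w)-Q'(0)w|\leq C|z|^2\sqrt\EE\qquad\text{and}\qquad|Q(w)|\leq C|z|\sqrt\EE.\]
As $Q'(0)=(1+O(\varepsilon))b_1$, it follows that
\[p\,|h(z)-(1-\varepsilon)Q(w)|\leq C\big(\varepsilon|z|+|z'|+|z|^2\big)\sqrt\EE\leq C\kappa+\frac{\varepsilon\EE}2.\]
If $c_0$ is small enough, then we also have
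\[\Psi(h(z))\leq C|z|^2\EE\leq\frac{\varepsilon\EE}2\qquad\text{and}\qquad|Q(w)|^2\leq\varepsilon\EE.\]
Let $X\coloneqq(1-\varepsilon)|1+Q(w)|^p+\varepsilon(1+\EE)$. Using that $\Psi(Q(w))\geq0$, we obtain
\begin{align*}
|g(z)|^p&=1+p\mre h(z)+\Psi(h(z))\\
&\leq1+(1-\varepsilon)p\mre Q(w)+\varepsilon\EE+C\kappa\leq X+C\kappa.
\end{align*}
Either $|Q(w)|\leq1/2$ or $\varepsilon\EE\geq1/4$, and in both cases $X\geq1/32$. Hence $|g(z)|^p\leq(1+32C\kappa)X$, which proves (b).
\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.1}}\label{sec:main}
Since \eqref{eq:embed} is asymptotically attained by functions that concentrate at $t=0$, we cannot afford to estimate the tails of $P_\alpha$ separately. We therefore treat a neighborhood of $0$ and a second interval at the same time.

\begin{lemma}\label{lem:two}
For every $\tau_0>0$ there is a constant $A>0$ such that the following holds. If $2\leq p\leq4$, $\tau$ is real with $|\tau|\geq\tau_0$, and $L\coloneqq\log(|\tau|+10)$, then
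\[\int_\R(1-L^At^2)_+\,|f(1/2+it)|^p\,dt+L^{-A}\int_{|t-\tau|<L^{-A}}|f(1/2+it)|^p\,dt\leq2\pi\|f\|_{\Hp}^p\]
for every Dirichlet polynomial $f$.
\end{lemma}

\begin{proof}
The constants in this proof depend at most on $\tau_0$.

\emph{Step 1: A change of variables.} Fix $0<a<1$ and $N$ so large that $\mathscr Bf$ depends only on the first $N$ variables. As in \cite{CG} and \cite{Perfekt}, we use automorphisms of the disc to move a point of the curve to the origin. With $a_j\coloneqq p_j^{-1/2-a}$, the function
\[g(z)\coloneqq\mathscr Bf\Big(\frac{z_1+a_1}{1+a_1z_1},\ldots,\frac{z_N+a_N}{1+a_Nz_N}\Big)\prod_{j=1}^N\frac{(1-a_j^2)^{1/p}}{(1+a_jz_j)^{2/p}}\]
is analytic near the closed polydisc and satisfies $\|g\|_{H^p(\D^N)}=\|f\|_{\Hp}$. For $s$ in $\C_0$, let $\psi(s)\coloneqq(\psi_j(s))_{j=1}^N$, where
\[\psi_j(s)\coloneqq\frac{p_j^{-1/2-s}-a_j}{1-a_jp_j^{-1/2-s}}=\frac{p_j^{-1/2}(p_j^{-s}-p_j^{-a})}{1-p_j^{-1-s-a}}.\]
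Then
\begin{equation}\label{eq:gf}
|g(\psi(s))|^p=|f(1/2+s)|^p\prod_{j=1}^N\frac{|1-p_j^{-1-s-a}|^2}{1-p_j^{-1-2a}}.
\end{equation}
We have $|\psi_j(s)|\leq2\sqrt2/3<1$ and
\begin{equation}\label{eq:size}
|\psi_j(s)|^2\leq Cp_j^{-1}\min\big(1,|s-a|^2\log^2p_j\big).
\end{equation}
If we regard $\psi_j(s)$ as a function of $x=\log p_j\geq\log2$, then its derivative is bounded by $Cxe^{-x/2}|s-a|$. Hence
\begin{equation}\label{eq:osc}
|\psi_j(s)-\psi_k(s)|\leq C|s-a|\,p_j^{-1/2}\log p_k\,\log(p_k/p_j)\qquad\text{for }j\leq k.
\end{equation}

\emph{Step 2: Gaussian variables.} Let $n_0\coloneqq\lceil C_2(|\tau|+10)^6\rceil$, where $C_2$ is a large absolute constant. For $n\geq n_0$, set
\[B_n\coloneqq\{j\leq N:n^5\leq p_j<(n+1)^5\}\qquad\text{and}\qquad\varepsilon_n\coloneqq n^{-1/2}.\]
We say that $n$ is good if $\#B_n\geq n^{7/2}=\varepsilon_n^{-7}$.

Suppose that $n$ is good, and let $z\coloneqq(\psi_j(s))_{j\in B_n}$. Since $\#B_n\leq31n^4$, the estimates \eqref{eq:size} and \eqref{eq:osc} give, in the notation of Lemma~\ref{lem:block},
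\[|z|^2\leq Cn^{-1}\min\big(1,|s-a|^2\log^2n\big)\qquad\text{and}\qquad|z'|^2\leq Cn^{-3}|s-a|^2\log^2n.\]
If $C_2$ is large enough, then Lemma~\ref{lem:block} applies with $\varepsilon=\varepsilon_n$, and the corresponding number $\kappa=\kappa_n(s)$ is at most $Cn^{-3/2}|s-a|^2\log^2n$. If $n\geq n_0$ is not good, then the same bound holds for $\sum_{j\in B_n}|\psi_j(s)|^2$ by \eqref{eq:size}.

Let $\mathcal J$ be the set of indices $j\leq N$ that belong to no good block, and put
\[\theta(s)\coloneqq\sum_{j\in\mathcal J}\log\frac1{1-|\psi_j(s)|^2}+C_0\sum_{n\text{ good}}\kappa_n(s).\]
The blocks with $n\geq n_0$ contribute at most $Cn_0^{-1/3}|s-a|^2$ to $\theta(s)$. For the primes below $n_0^5$, we use \eqref{eq:size}, Mertens's estimates, and $\log n_0\leq CL$. This gives
\begin{equation}\label{eq:theta}
\theta(s)\leq C\min\big(\log L,\,L^2|s-a|^2\big)\qquad\text{if }|s-a|\leq|\tau|+10.
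\end{equation}

We now apply the estimate $|h(z)|^p\leq(1-|z|^2)^{-1}\|h\|_{H^p(\D)}^p$ in each variable of $\mathcal J$, and Lemma~\ref{lem:block}~(b) in one good block at a time. The result is
\begin{equation}\label{eq:mix}
|g(\psi(s))|^p\leq e^{\theta(s)}\sum_S\pi_S\int|F_{S,\chi}(\xi_S(s))|^p\,d\chi,
\end{equation}
with the following notation.
\begin{itemize}
\item The sum is over all sets $S$ of good integers, and
\[\pi_S\coloneqq\prod_{n\in S}(1-\varepsilon_n)\prod_{n\text{ good},\,n\notin S}\varepsilon_n,\]
so that $\sum_S\pi_S=1$.
\item The polynomial $F_{S,\chi}$ on $\C^S$ is obtained from $g$ by applying $T$ in each block $B_n$ with $n\in S$ and fixing the remaining variables at a point $\chi$ of their torus. Haar measure on that torus is denoted by $d\chi$.
\item The coordinates of $\xi_S(s)$ are $(\#B_n)^{-1/2}\sum_{j\in B_n}\psi_j(s)$ for $n\in S$.
\end{itemize}
Neither $\pi_S$ nor $F_{S,\chi}$ depends on $s$. By Lemma~\ref{lem:block}~(a) and Fubini's theorem,
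\begin{equation}\label{eq:mixnorm}
\int\E|F_{S,\chi}(Z)|^p\,d\chi\leq\|f\|_{\Hp}^p.
\end{equation}

\emph{Step 3: The Gram kernel.} Set $k(s)\coloneqq\log\zeta(1+s)$. The identity
\[1-\psi_j(s)\overline{\psi_j(w)}=\frac{(1-p_j^{-1-2a})(1-p_j^{-1-s-\overline w})}{(1-p_j^{-1-s-a})(1-p_j^{-1-a-\overline w})}\]
and the Euler product show that
\[K(s,w)\coloneqq\sum_{j=1}^\infty\sum_{l=1}^\infty\frac{\psi_j(s)^l\,\overline{\psi_j(w)}^{\,l}}{l}=k(s+\overline w)-k(s+a)-k(a+\overline w)+k(2a).\]
Since $\xi_S$ is the image of $\psi$ under a linear contraction, we have
\begin{equation}\label{eq:gram}
\langle\xi_S(s),\xi_S(w)\rangle\preceq K(s,w).
\end{equation}

The classical zero-free region \cite[Theorem~6.7]{MV} provides a number $r=c/L<1/10$, with $c>0$ depending only on $\tau_0$, such that
\begin{itemize}
\item $k(s)+\log s$ extends analytically to $|s|<2r$ and is bounded there by $C$;
\item $k$ extends analytically to $|s\pm i\tau|<2r$ and is bounded there by $C\log L$.
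\end{itemize}
Let $\Delta_0$ and $\Delta_1$ be the discs of radius $r$ centered at $0$ and $i$, respectively. We use $\Delta_1$ as a substitute for the disc centered at $i\tau$, by setting
\[s^*\coloneqq s\quad\text{on }\Delta_0\qquad\text{and}\qquad s^*\coloneqq s+i(\tau-1)\quad\text{on }\Delta_1.\]
If $s$ and $w$ lie in the same disc, then $s^*+\overline{w^*}=s+\overline w$, and this point is within $2r$ of $0$. If they lie in different discs, then $s^*+\overline{w^*}$ is within $2r$ of $\pm i\tau$ and $s+\overline w$ is within $2r$ of $\pm i$. Consequently,
\[\Phi(s,w)\coloneqq k(s^*+\overline{w^*})+\log(s+\overline w)\]
extends to $(\Delta_0\cup\Delta_1)^2$, where it is analytic in $s$ and $\overline w$ and bounded by a number $M\leq C\log L$.

Let $\Omega$ be the set of $s$ in $\C_0$ with $|s|<r/4$ or $|s-i|<r/4$, and assume from now on that $a<r/4$. Define $e\colon\Omega\to\ell^2\oplus\ell^2$ by
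\[e(s)\coloneqq\begin{cases}\big((2s/r)^l\big)_{l\geq0}\oplus0,&s\in\Delta_0,\\[2pt]0\oplus\big((2(s-i)/r)^l\big)_{l\geq0},&s\in\Delta_1.\end{cases}\]
Taylor expansion gives $\Phi(s,w)=\langle\mathbf Me(s),e(w)\rangle$ for a matrix $\mathbf M$ with four blocks. By Cauchy's estimates, the entry of index $(l,l')$ in each block is at most $M2^{-l-l'}$ in modulus. The Hilbert--Schmidt norm of $\mathbf M$ is therefore at most $3M$. Setting $\eta(s)\coloneqq\sqrt{3M}\,(e(s)-e(a))$, we obtain
\begin{equation}\label{eq:pert}
\begin{split}
K(s^*,w^*)-\Lambda_a(s,w)&=\Phi(s,w)-\Phi(s,a)-\Phi(a,w)+\Phi(a,a)\\
&=\big\langle\mathbf M(e(s)-e(a)),\,e(w)-e(a)\big\rangle\preceq\langle\eta(s),\eta(w)\rangle
\end{split}
\end{equation}
on $\Omega$. We have $\|e(s)-e(a)\|\leq C|s-a|/r$ on $\Omega\cap\Delta_0$ and $\|e(s)-e(a)\|\leq2$ on $\Omega\cap\Delta_1$. Together with \eqref{eq:theta}, this shows that
\[\theta(s^*)+\|\eta(s)\|^2\leq\Theta(s)\coloneqq\begin{cases}CL^3|s-a|^2,&s\in\Omega\cap\Delta_0,\\C\log L,&s\in\Omega\cap\Delta_1.\end{cases}\]

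\emph{Step 4: Conclusion.} By \eqref{eq:gram} and \eqref{eq:pert}, Lemma~\ref{lem:dom} applies to each $F_{S,\chi}$ and the map $s\mapsto\xi_S(s^*)$. Combining it with \eqref{eq:mix} and \eqref{eq:mixnorm}, we get
\[\int_{\{t\,:\,s=\delta+it\in\Omega\}}|g(\psi(s^*))|^p\,e^{-\Theta(s)}P_{a-\delta}(t)\,dt\leq\|f\|_{\Hp}^p\]
for $0<\delta<a$. We insert \eqref{eq:gf} and let $N\to\infty$, then $\delta\to0^+$, and finally $a\to0^+$, using Fatou's lemma each time. Since $\zeta(1+2a)P_a(t)\to1/(2\pi t^2)$ for $t\neq0$, the outcome is
\[\int_{|t|<r/4}\frac{e^{-CL^3t^2}\,|f(1/2+it)|^p}{|t\,\zeta(1+it)|^2}\,dt+\int_{|t-\tau|<r/4}\frac{L^{-C}\,|f(1/2+it)|^p}{(t-\tau+1)^2|\zeta(1+it)|^2}\,dt\leq2\pi\|f\|_{\Hp}^p.\]
In the first integral we have $|t\,\zeta(1+it)|^2=1+O(t^2)$, because this function is smooth and even. In the second integral we have $|\zeta(1+it)|\leq L^C$. As $L>2$, all constants can be absorbed into powers of $L$, and the lemma follows.
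\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with \eqref{eq:embed}. Replacing $f$ by $f^l$ and $p$ by $p/l$, where $l=\lfloor p/2\rfloor$, we may assume that $2\leq p\leq4$.

We average the inequality of Lemma~\ref{lem:two} over $|\tau|\geq\tau_0$ against the probability density proportional to $(1+|\tau|)^{-3/2}$. This produces a weight $W_{\tau_0}\geq0$, independent of $p$, such that
\begin{equation}\label{eq:W}
\int_\R|f(1/2+it)|^p\,W_{\tau_0}(t)\,dt\leq2\pi\|f\|_{\Hp}^p.
\end{equation}
Since $L^A$ is integrable against this density, the first term in Lemma~\ref{lem:two} shows that $W_{\tau_0}(t)\geq1-B_{\tau_0}t^2$ for some constant $B_{\tau_0}>0$. The second term shows that
\[W_{\tau_0}(t)\geq\frac{c}{(1+|t|)^{3/2}\log^{2A}(|t|+10)}\geq\frac{c'}{1+t^2}\qquad\text{for }|t|\geq\tau_0,\]
where $c,c'>0$ depend only on $\tau_0$.

Let $\tau_1\coloneqq(2B_1)^{-1/2}$, so that $W_1\geq1/2$ on $[-\tau_1,\tau_1]$. The weight $W\coloneqq(W_1+W_{\tau_1})/2$ also satisfies \eqref{eq:W}, and there are absolute constants $B,b>0$ such that
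\[W(t)\geq1-Bt^2\qquad\text{and}\qquad W(t)\geq\frac{b}{1+t^2}\]
for all real $t$. If $Bt^2\leq1/2$, then $W(t)\geq1/(1+2Bt^2)$. Otherwise $W(t)\geq b/((1+2B)t^2)$. Hence
\[W(t)\geq\frac{\alpha^2}{\alpha^2+t^2}=\pi\alpha P_\alpha(t)\]
for all $t$ whenever $\alpha^2\leq\alpha_*^2\coloneqq\min\big(1/(2B),\,b/(1+2B)\big)$. This proves \eqref{eq:embed}.

To see that the constant is best possible, we adapt the test function of \cite{Brevig1} and take $f_\varepsilon(s)\coloneqq\zeta(1/2+\varepsilon+s)^{2/p}$. Its partial Euler products can be approximated uniformly in $\overline{\C_0}$ by Dirichlet polynomials, and they converge to $f_\varepsilon$ both in $\Hp$ and uniformly on the line $\mre s=1/2$. It is therefore admissible in \eqref{eq:embed}. As $\varepsilon\to0^+$, we have
\begin{equation}\label{eq:test}
\|f_\varepsilon\|_{\Hp}^p=\zeta(1+2\varepsilon)\sim\frac1{2\varepsilon}\qquad\text{and}\qquad\int_{-\rho}^\rho|f_\varepsilon(1/2+it)|^p\,dt\sim\frac\pi\varepsilon
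\end{equation}
for every fixed $\rho>0$. Since $P_\alpha(0)=1/(\pi\alpha)$, no constant smaller than $2/\alpha$ is possible.

It remains to identify the maximum in \eqref{eq:norm} with the $p$th root of the best constant in \eqref{eq:embed}. This is the subordination argument of \cite{Brevig2,GH}, and it works for every $\alpha>0$. Let $f$ be a Dirichlet polynomial, and let $u$ be the Poisson integral in $\C_{1/2}$ of the boundary values of $|f|^p$. Then $u$ is a bounded harmonic majorant of $|f|^p$. If $\varphi$ is in $\mathscr G_0$, then $f\circ\varphi$ is a Dirichlet series that is bounded in $\C_0$, and
\begin{equation}\label{eq:sub}
\begin{split}
\|f\circ\varphi\|_{\Hp}^p&=\lim_{\sigma\to0^+}\lim_{\beta\to\infty}\int_\R|f(\varphi(\sigma+it))|^pP_\beta(t)\,dt\\
&\leq\lim_{\sigma\to0^+}\lim_{\beta\to\infty}u(\varphi(\sigma+\beta))=u(\varphi(+\infty)).
\end{split}
\end{equation}
When $\varphi(+\infty)=1/2+\alpha$, the last quantity is the left-hand side of \eqref{eq:embed}. For the symbol
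\[\varphi(s)=\frac12+\alpha\,\frac{1-2^{-s}}{1+2^{-s}},\]
the norm of $f\circ\varphi$ is the $H^p(\D)$ norm of $f(1/2+\alpha(1-z)/(1+z))$, so equality holds in \eqref{eq:sub} for every $f$. This proves \eqref{eq:norm}.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The local embedding constant}
The first consequence sharpens \cite[Theorem~1.1]{CFGHSZ}. The constant stays bounded as $p\to2^+$, although it is infinite for every $p<2$, and its limit on short intervals is determined.

\begin{corollary}\label{cor:local}
Let $2\leq p<\infty$ and let $I$ be a bounded interval of positive length. The best constant $C_p(I)$ in the inequality
\[\int_I|f(1/2+it)|^p\,dt\leq C_p(I)\,\|f\|_{\Hp}^p\]
satisfies
\[2\pi\leq C_p(I)\leq2\pi\Big(1+\frac{|I|^2}{4\alpha_*^2}\Big).\]
\end{corollary}

\begin{proof}
Vertical translations are isometries of $\Hp$, so we may assume that $I$ is centered at $0$. The lower bound follows from \eqref{eq:test}. The upper bound follows from \eqref{eq:embed} with $\alpha=\alpha_*$, since
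\[1\leq\Big(1+\frac{|I|^2}{4\alpha_*^2}\Big)\pi\alpha_*P_{\alpha_*}(t)\]
for $t$ in $I$.
\end{proof}

\subsection{Arbitrary symbols}
With no restriction on $\varphi(+\infty)$, we obtain two-sided bounds that are uniform in $p$.

\begin{corollary}\label{cor:comp}
Let $2\leq p<\infty$. If $\varphi$ is in $\mathscr G_0$ and $\alpha\coloneqq\mre\varphi(+\infty)-1/2$, then
\[\zeta(1+2\alpha)\leq\|\mathscr C_\varphi\|_{\Hp\to\Hp}^p\leq\frac2{\min(\alpha,\alpha_*)}.\]
The ratio of the two bounds is at most $\max(4,2/\alpha_*)$.
\end{corollary}

\begin{proof}
Evaluation at $\varphi(+\infty)$ has norm $\zeta(1+2\alpha)^{1/p}$ on $\Hp$ by \cite{Bayart,CG}, and $|f(\varphi(+\infty))|\leq\|f\circ\varphi\|_{\Hp}$. This gives the lower bound. For the upper bound, we may assume after a vertical translation that $\varphi(+\infty)$ is real. The case $\alpha\leq\alpha_*$ is Theorem~\ref{thm:main}. If $\alpha>\alpha_*$, then $P_\alpha=P_{\alpha_*}*P_{\alpha-\alpha_*}$ is an average of translates of $P_{\alpha_*}$. Hence \eqref{eq:embed} holds with the constant $2/\alpha_*$, and we conclude by \eqref{eq:sub}. The last assertion follows from $\zeta(1+2\alpha)\geq\max(1,1/(2\alpha))$.
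\end{proof}

\begin{remark}
The threshold $\alpha_*$ reflects the losses of order $t^2$ in Lemma~\ref{lem:two}. These come in particular from the small primes, which are handled by a pointwise estimate. We do not know whether \eqref{eq:embed} holds for all $p\geq2$ when $\alpha=1$, the case treated for $p=2$ in \cite{Brevig1}.
\end{remark}

\end{document}
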